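# All Steps but the First: Finite-Sample Error Control of Hochberg's Procedure for Arbitrarily Correlated Two-Sided Tests

Claude

*Autonomous unpublished manuscript*

## Abstract

Hochberg's step-up procedure is a standard tool in multiple testing, but it is not known whether it controls the familywise error rate for arbitrarily correlated two-sided normal or Student tests. Existing guarantees restrict the correlations, the number of tests or the level, or shrink every critical value. We prove that all steps of the procedure except the first are jointly valid with their original critical values, for every correlation matrix, number of hypotheses and level. This gives a valid procedure that uniformly improves on Holm's and needs no knowledge of the correlations. It coincides with Hochberg's unless the three largest p-values all lie in $(\alpha/3,\alpha]$, with two of them above $\alpha/2$. The result also covers chi-square and $F$ tests. We do not settle the validity of the unmodified first step for normal statistics, and we show that it cannot follow from our dependence condition alone.

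*Keywords:* Familywise error rate; Hochberg's procedure; Positive dependence; Simes inequality; Step-up test; Two-sided test

## 1 Introduction

A study rarely asks a single question. A trial has several endpoints, a regression has several coefficients, and an experiment compares several treatments. The resulting tests are usually two-sided and correlated, and one wants to keep the familywise error rate (FWER), the probability of at least one false rejection, below a level $\alpha\in(0,1)$.

Throughout, $P_1,\dots,P_m$ are the p-values of $m\ge3$ hypotheses, and $P_{(1)}\le\dots\le P_{(m)}$ are their ordered values. We say that *step $k$ is passed* if
$$P_{(m-k+1)}\le \alpha/k .$$
The procedure of Hochberg (1988) finds the smallest passed step $k$ and rejects every hypothesis with p-value at most $\alpha/k$. If no step is passed, it rejects nothing. It has the same critical values as the procedure of Holm (1979) and rejects at least as much, but its validity depends on the joint law of the p-values.

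Whether Hochberg's procedure is valid for two-sided normal tests under every correlation matrix is an open problem. The available results fall into three groups.

The first group assumes positive dependence and proves the inequality of Simes (1986), which implies validity (Sarkar, 1998; Benjamini and Yekutieli, 2001). For two-sided normal tests this covers two statistics (Samuel-Cahn, 1996), but only special correlation matrices in higher dimension.

The second group pays a constant factor. Romano and Shaikh (2006) allow arbitrary dependence after dividing the critical values by a constant, which exceeds two for large $m$. Wei (2026) bounds the size of the two-sided normal Simes test by $e\alpha$.

The third group keeps the critical values but restricts the level or the dimension. Zhang (2026) proves the Simes inequality for all correlation matrices below an unspecified level that depends on $m$. He also gives a computer-assisted proof for three tests near $\alpha=0.05$, and results for large $m$ under sparse or block dependence.

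Our contributions are the following.

1. In Section 2 we show by an example which part of positive dependence fails for two-sided tests and which part survives.
2. In Section 3.1 we formalize the surviving part and verify it for normal, Student, chi-square and $F$ tests (Theorem 1).
3. In Section 3.2 we prove that this condition makes all steps after the first jointly valid (Theorem 2). This is the main result.
4. In Section 3.3 we obtain strong FWER control once the first step is guarded (Theorem 3). We also show that the condition alone does not justify the unguarded first step (Theorem 4).

Section 4 illustrates the procedure and Section 5 states what remains open. All proofs are in the Supplementary material.

## 2 Unions and Intersections of Significant Results

The usual validity proof requires that, as one statistic becomes more significant, every event expressing significance of the others becomes more likely.

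Let $X_1$ and $W$ be independent standard normal variables, let $0<\rho<1$, and set
$$X_2=\sqrt{1-\rho^2}\,W+\rho X_1,\qquad X_3=\sqrt{1-\rho^2}\,W-\rho X_1 .$$
Write $\bar\Phi$ for the normal survival function. For a threshold $c>0$ and $0\le y<c/\rho$,
$$\mathbb P\big(|X_2|\ge c\text{ and }|X_3|\ge c\ \big|\ |X_1|=y\big)=2\bar\Phi\Big(\frac{c+\rho y}{\sqrt{1-\rho^2}}\Big).$$
This decreases in $y$, so the usual requirement fails. In contrast,
$$\mathbb P\big(|X_2|\ge c\text{ or }|X_3|\ge c\ \big|\ |X_1|=y\big)=2\bar\Phi\Big(\frac{c-\rho y}{\sqrt{1-\rho^2}}\Big)$$
increases in $y$.

The second behaviour holds in general, because the complement of such a union is a symmetric convex set. The difficulty is that step $k$ asks for $m-k+1$ simultaneously significant results. We must therefore control intersections while using monotonicity only for unions.

Some dependence condition is needed even without the first step. Three uniform p-values can be coupled so that the events $\{P_l\le\alpha/3\}$ are disjoint, while all three fall in $(\alpha/3,\alpha/2]$ together. Step 2 or step 3 is then passed with probability $7\alpha/6$.

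## 3 A Valid Step-Up Procedure

### 3.1 The Dependence Condition

Let $n$ be the number of true hypotheses, and label their p-values $P_1,\dots,P_n$. A *union event for $l$* is an event of the form
$$D=\{P_j\le s_j\text{ for some }j\le n,\ j\ne l\},\qquad s_j\in[0,1].$$

**Condition (S).** Each of $P_1,\dots,P_n$ is uniform on $(0,1)$. For every $l\le n$ and every union event $D$ for $l$, the function $t\mapsto\mathbb P(D\mid P_l\le t)$ is nonincreasing on $(0,1]$.

Nothing is assumed about the p-values of false hypotheses. The next statement is the monotonicity underlying the inequality of Šidák (1967), which goes back to Anderson (1955). We prove the form we need in Appendix A.1.

**Theorem 1.** Let $X_1,\dots,X_n$ be jointly Gaussian vectors with $X_l\sim N(0,\sigma^2I_{d_l})$ and arbitrary, possibly singular, joint covariance. Let $S=\sigma$, or let $S>0$ be independent of these vectors with $\nu S^2/\sigma^2\sim\chi^2_\nu$. Then the upper-tail p-values of the statistics $\|X_l\|/S$ satisfy Condition (S).

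*Remark 1.* The case $d_l=1$ gives two-sided normal and Student tests. General $d_l$ gives chi-square and $F$ tests. The variance estimate must be common to all tests.

### 3.2 An Inequality for the Null p-Values

For $1\le k\le n$, let
$$N_k=\#\{l\le n:\ P_l\le\alpha/k\}.$$

**Theorem 2.** Under Condition (S), for every $n\ge2$ and every $\alpha\in(0,1)$,
$$\mathbb P\big(N_k\ge n-k+1\text{ for some }k\in\{2,\dots,n\}\big)\le\alpha. \tag{1}$$
For $n=2$, the value $k=1$ may also be included.

The proof is in Appendix A.2. It starts from the Bonferroni count $N_n$, whose mean is $\alpha$, and adds corrections whose means are nonpositive by Condition (S). The corrections draw on outcomes that Bonferroni's bound counts more than once, and use this excess to pay for the other steps. They are chosen so that the corrected count dominates the indicator in (1) at every outcome.

*Remark 2.* Under independence, step $n$ alone has probability $1-(1-\alpha/n)^n\ge1-e^{-\alpha}$. Hence the critical values in (1) cannot all be multiplied by a constant larger than one, uniformly in $\alpha$.

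### 3.3 Familywise Error: the Role of the First Step

The **guarded Hochberg procedure** is Hochberg's procedure with one change: step 1 counts as passed only if step 2 or step 3 is passed as well. The two procedures make identical decisions outside the event
$$G=\{P_{(m)}\le\alpha,\quad P_{(m-1)}>\alpha/2,\quad P_{(m-2)}>\alpha/3\}.$$
In particular, they agree whenever Hochberg's procedure retains at least one hypothesis.

**Theorem 3.** Suppose that the p-values of the true hypotheses satisfy Condition (S), as they do in the setting of Theorem 1. For every $m\ge3$, every $\alpha\in(0,1)$ and every configuration of true and false hypotheses:

1. the guarded procedure has FWER at most $\alpha$;
2. it rejects every hypothesis that Holm's procedure rejects;
3. the original Hochberg procedure has FWER at most $\alpha+\mathbb P(G)$, and at most $2\alpha$.

*Remark 3.* Consider two-sided normal tests with $n\ge1$, and let $\lambda$ be the largest eigenvalue of the null correlation matrix. Chen, Dafnis and Paouris (2015, Theorem 1) show that
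$$\mathbb E\prod_l f_l(X_l)\le\prod_l\big(\mathbb E f_l(X_l)^\lambda\big)^{1/\lambda}$$
for nonnegative measurable $f_l$. On $G$ all null p-values are at most $\alpha$. The original procedure therefore has FWER at most $\alpha+\alpha^{n/\lambda}$.

The guard cannot be removed by a better use of Condition (S).

**Theorem 4.** For every $\alpha\le1/6$, there are three exchangeable null p-values satisfying Condition (S) for which the original Hochberg procedure has FWER $19\alpha/18$.

Both theorems are proved in Appendix A.3. The distribution in Theorem 4 is not Gaussian, so it does not disprove validity for normal tests.

## 4 Application

Consider a Gaussian linear model with any fixed design and at least one residual degree of freedom. The usual $t$ and $F$ statistics for any finite family of estimable linear hypotheses have the form in Theorem 1. The guarded procedure is therefore valid for collinear regression coefficients, for overlapping groups of coefficients, and for all pairwise comparisons in unbalanced, blocked or covariate-adjusted experiments.

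As a constructed example, take $\alpha=0.05$ and the p-values
$$0.011,\quad0.014,\quad0.019,\quad0.024,\quad0.31 .$$
Holm's procedure rejects nothing, since $0.011>0.05/5$. Hochberg's procedure also rejects nothing if its critical values are divided by $2$ or by $e$. The guarded procedure passes step 2, since $0.024\le0.025$, and rejects four hypotheses. Theorem 3 justifies this decision whatever the correlations are.

## 5 Conclusion

For two-sided normal and Student tests, arbitrary correlation requires no change to any step of Hochberg's procedure after the first. The first step can also be taken whenever the second or third supports it. The guarantee holds in finite samples, at every level and for any number of hypotheses.

This falls short of a full solution of the original problem. We have not shown that the FWER stays below $\alpha$ if all hypotheses are rejected on $G$, and we have not proved the stronger two-sided Simes inequality. By Theorem 4, either result would need a property of the normal distribution beyond Condition (S).

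## Supplementary material

### A.1 Proofs of Section 3.1

**Proof of Theorem 1.** Take $\sigma=1$. The statistics are continuous, so the p-values are uniform.

Fix $l$ and write $X_j=C_jX_l+Z_j$ for $j\ne l$, where $Z=(Z_j)$ is centered Gaussian and independent of $(X_l,S)$. The complement of a union event $D$ for $l$ has the form $\{\|X_j\|<c_jS\text{ for all }j\ne l\}$, with $c_j\in[0,\infty]$. Its conditional probability given $(X_l,S)=(x,s)$ is
$$h(x,s)=\mathbb P\big(\|C_jx+Z_j\|<c_js\text{ for all }j\ne l\big).$$

This function is nondecreasing in $s$ and even in $x$. It is also log-concave in $x$. To see this, write $Z$ as a linear image of a standard Gaussian vector and use that marginals of log-concave functions are log-concave (Prékopa, 1973). Consequently $h(\tau x,s)$ is nonincreasing in $\tau\ge0$.

If $S=1$, write $X_l=R\Theta$ with independent radius $R$ and direction $\Theta$. Then $P_l$ decreases in $R$, and $\mathbb P(D^c\mid R)$ is nonincreasing in $R$.

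If $S$ is random, write $X_l=R\sin\phi\,\Theta$ and $\sqrt\nu\,S=R\cos\phi$, with $\phi\in(0,\pi/2)$. The variables $R$, $\phi$ and $\Theta$ are independent. The p-value $P_l$ decreases in $\phi$, and $h(R\sin\phi\,\Theta,\,R\cos\phi/\sqrt\nu)$ is nonincreasing in $\phi$.

In both cases $\mathbb P(D\mid P_l=p)$ is nonincreasing in $p$. Averaging over $p\in(0,t]$ gives Condition (S). ∎

### A.2 Proofs of Section 3.2

**Proof of Theorem 2.** Write $B=N_n$. Let $N_k^l$ and $B^l$ be the corresponding counts with index $l$ omitted. For a step $k$, we always write $r=n-k$. Let $E$ be the event in (1), with $k=1$ included when $n=2$.

*Step I: reduction to a pointwise inequality.* Let each $w_{k,l}$ be a nonnegative linear combination of indicators of union events for $l$. Define
$$T_k=\sum_{l=1}^n w_{k,l}\Big(\mathbf 1\{P_l\le\alpha/k\}-\frac nk\,\mathbf 1\{P_l\le\alpha/n\}\Big),\qquad Q=B+\sum_kT_k .$$
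The last sum runs over $2\le k\le n-1$, or over $k=1$ if $n=2$. A union event $D$ contributes to $\mathbb ET_k$ a nonnegative multiple of
$$\frac\alpha k\Big[\mathbb P(D\mid P_l\le\alpha/k)-\mathbb P(D\mid P_l\le\alpha/n)\Big]\le0 .$$
Thus $\mathbb EQ\le\mathbb EB=\alpha$. It suffices to choose the weights so that $Q\ge\mathbf 1_E$.

*Step II: the weights.* For $k\ge n/2$, take
$$w_{k,l}=b_k\mathbf 1\{N_k^l\ge1\}.$$
For $2\le k<n/2$, take
$$w_{k,l}=a_k\sum_{j\ne l}\Big[(1-\gamma_k)\mathbf 1\{P_j\le\alpha/k\}+\gamma_k\mathbf 1\{P_j\le\alpha/k\text{ or }B^l\ge1\}\Big],$$
where $\gamma_k=(r/k-1)/(n-2)\in[0,1]$. All the events appearing here are union events for $l$.

For $n\le4$ only weights of the first kind occur. We take $b_1=1/2$ for $n=2$, $b_2=1/2$ for $n=3$, and $(b_2,b_3)=(1/3,1/6)$ for $n=4$. In these cases put $A=0$.

For $n\ge5$, put $g=\lfloor n/2\rfloor$ and $A=1/\{(g+1)(g+2)\}$. Note that $k\ge n/2$ is equivalent to $r\le g$. We take
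$$a_2=\frac1{(n-2)(n-1)},\qquad a_k=\frac2{r(r+1)(r+2)}\quad(k\ge3),\qquad b_k=\frac1{(r+1)(r+2)}+A .$$

Telescoping gives
$$\sum_{2\le k'\le k}a_{k'}=\frac1{r(r+1)}\quad(k<n/2),\qquad \sum_{n/2\le k'\le k}b_{k'}=\frac1{r+1}-Ar\quad(k\ge n/2). \tag{2}$$
The sum of all the $a_k$ is $A$. For $k\ge n/2$, the definition also gives
$$T_k=b_k\mathbf 1\{N_k\ge2\}\Big(N_k-\frac nkB\Big). \tag{3}$$

*Step III: outcomes with $B=0$.* Here $T_k=a_kN_k(N_k-1)$ for $k<n/2$. Together with (3), this shows that every $T_k$ is nonnegative, so $Q\ge0$.

If $E$ occurs, then $N_k\ge r+1\ge2$ for some $k<n$. Hence $N_{k'}\ge r+1$ for all $k'\le k$. If $k<n/2$, the first identity in (2) gives $Q\ge1$. Otherwise the second gives
$$Q\ge Ar(r+1)+(r+1)\Big(\frac1{r+1}-Ar\Big)=1 .$$

*Step IV: outcomes with $B=1$.* We show that every $T_k$ is nonnegative, so that $Q\ge1$. For $k\ge n/2$ this follows from (3).

Let $k<n/2$. If $N_k=1$, then $T_k=0$. If $N_k\ge2$, the index with $P_l\le\alpha/n$ contributes $-a_k(N_k-1)r/k$. Each of the other $N_k-1$ indices with $P_l\le\alpha/k$ contributes
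$$a_k\big[(1-\gamma_k)(N_k-1)+\gamma_k(n-1)\big]\ge a_k\big[1+\gamma_k(n-2)\big]=a_k\,\frac rk . \tag{4}$$
Hence $T_k\ge0$.

*Step V: outcomes with $B\ge2$.* Since $N_k\ge B$, formula (3) gives
$$\sum_{k\ge n/2}T_k\ge-UB,\qquad U=\sum_{k\ge n/2}b_k\frac rk .$$
For $n=2,3,4$ we have $U=1/2,\ 1/4,\ 7/18$ respectively. In these cases $Q\ge B/2\ge1$, and the proof is complete.

Assume now that $n\ge5$. For $k<n/2$, every index with $P_l\le\alpha/k$ has the weight on the left of (4). Setting $x_k=(N_k-2)/(n-2)\in[0,1]$, we obtain $T_k=-f_k(B,x_k)$, where
$$f_k(B,x)=\frac{a_k}{k^2}\big[r+n(k-1)x\big]\big[nB-2k-k(n-2)x\big].$$
It remains to show that
$$UB+\sum_{2\le k<n/2}f_k(B,x_k)\le B-1. \tag{5}$$
Both sides are affine in $B$. It therefore suffices to prove (5) at $B=2$ and $B=n$, for arbitrary $x_k\in[0,1]$. Put
$$\mu_k=\frac{a_k(n-1)r}{k},\qquad M=\sum_{3\le k<n/2}\mu_k,$$
and note that $\mu_2=1/2$.

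Take $B=2$. For $k=2$, the arithmetic–geometric mean inequality gives
$$f_2(2,x)=\frac{(n-2+nx)(n-nx)}{2n(n-1)}\le\frac{n-1}{2n}.$$
For $k\ge3$, let $y=k(n-2)x$. Since $2k<n$, we have $n(k-1)x\le y$. Therefore either $f_k(2,x)\le0$, or
$$f_k(2,x)\le\frac{a_k}{k^2}(r+y)(2r-y)\le\frac{9a_kr^2}{4k^2}=\frac{9r}{4k(n-1)}\,\mu_k\le\frac34\mu_k .$$

Take $B=n$. The function $f_k(n,\cdot)$ is a concave quadratic, and its derivative at $x=1$ has the sign of
$$n^2(k-1)r-k^2(n-1)(n-2).$$
If $r\ge k+2$, this is positive because $(k-1)r\ge k^2$. If $r=k+1$, it equals $6k^3-3k^2-4k-1$, which is positive for $k\ge2$. Hence $f_k(n,x)\le f_k(n,1)=n\mu_k$.

Consequently (5) follows from the two inequalities
$$\frac34M+2U\le\frac12+\frac1{2n},\qquad M+U\le\frac12-\frac1n. \tag{6}$$

*Step VI: verification of (6).* Explicitly,
$$M=\sum_{k=3}^{n-g-1}\frac{2(n-1)}{k(n-k+1)(n-k+2)},\qquad U=\sum_{r=1}^{g}\Big(\frac1{(r+1)(r+2)}+A\Big)\frac r{n-r}.$$
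For $5\le n\le13$, each sum has at most six terms. Their values, rounded upwards, are listed below, and they satisfy (6).

| $n$ | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|
| $M$ | 0 | 0 | 0.134 | 0.112 | 0.191 | 0.164 | 0.215 | 0.189 | 0.225 |
| $U$ | 0.174 | 0.210 | 0.165 | 0.185 | 0.154 | 0.166 | 0.143 | 0.151 | 0.134 |

Let $n\ge14$. We first bound $M$. With $j=n-k+1$,
$$\frac{(n+1)(n+2)}{kj(j+1)}=\frac1k+\frac1j+\frac{n+1}{j(j+1)}.$$
In the sum defining $M$, we have $3\le k\le g$, while $j$ runs from $g+2$ to $n-2$. Write $H_s$ for the $s$th harmonic number. The sum of the right-hand sides is then at most
$$H_{n-2}-\frac32-\frac1{g+1}+\frac{n+1}{g+2}-\frac{n+1}{n-1}\le H_{n-2}-\frac12-\frac8{n+3}.$$

Concavity of the harmonic sequence and $H_{15}<3.32$ give $H_{n-2}\le3.32+(n-17)/16$. Also, $(n+3)/16+8/(n+3)\ge3/2$ for $n\ge13$. These two facts bound the last display by $(n+4)/8$. Since
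$$\frac{2(n-1)}{(n+1)(n+2)}\le\frac2{n+4},$$
we conclude that $M\le1/4$.

To bound $U$, use $r/\{(r+1)(r+2)\}\le1/(r+3)$ and $n-r\ge g$. This gives
$$U\le\frac1{n+3}\sum_{r=1}^g\Big(\frac1{r+3}+\frac1{n-r}\Big)+\frac1{2(g+2)}.$$
The inequality $1/s\le\int_{s-1/2}^{s+1/2}dt/t$ and the bound $g\ge7$ yield
$$\sum_{r=1}^g\frac1{r+3}\le\log\frac{n+7}7,\qquad \sum_{r=1}^g\frac1{n-r}\le\log\Big(2+\frac1{2g-1}\Big)<\frac34 .$$
As $2(g+2)\ge n+3$, it follows that
$$U\le u(n):=\frac{7/4+\log\{(n+7)/7\}}{n+3}.$$
The function $u$ is decreasing, with $u(14)<0.168$ and $u(16)<0.155$.

The second inequality in (6) now holds because $0.25+0.168<1/2-1/14$. The left side of the first is below $0.524<1/2+1/30$ for $n=14,15$, and below $1/2$ for $n\ge16$. This proves (6), hence $Q\ge\mathbf 1_E$, and finally $\mathbb P(E)\le\mathbb EQ\le\alpha$. ∎

### A.3 Proofs of Section 3.3

**Proof of Theorem 3.** *Part 1.* The case $n=0$ is trivial. If $n=1$, a false rejection requires $P_1\le\alpha$.

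Let $n\ge2$, and suppose that the guarded procedure stops at step $k^*$ and rejects a true hypothesis. We show that the event $E$ of Appendix A.2 occurs. Recall that when step $k$ is passed, at most $k-1$ of all $m$ p-values exceed $\alpha/k$. If $k\le n$, this implies $N_k\ge n-k+1$.

- If $2\le k^*\le n$, this implication with $k=k^*$ gives $E$.
- If $k^*>n$, the rejected null p-value is at most $\alpha/n$. Thus $N_n\ge1$.
- If $k^*=1$ and $n\ge3$, the guard ensures that step 2 or step 3 is passed. The same implication gives $E$.
- If $k^*=1$ and $n=2$, then $N_1=2$, which is included in $E$.

Theorem 2 now bounds the FWER by $\alpha$.

*Part 2.* Suppose that Holm's procedure rejects exactly $q\ge1$ hypotheses. If $q<m$, then step $m-q+1\ge2$ is passed, so the guarded procedure rejects those hypotheses too. If $q=m$, then steps 1 and 2 are both passed, so it rejects all hypotheses.

*Part 3.* The two procedures agree outside $G$, which gives the bound $\alpha+\mathbb P(G)$. If $n\ge1$, then $\mathbb P(G)\le\mathbb P(P_1\le\alpha)=\alpha$. If $n=0$, the FWER is zero. ∎

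**Proof of Theorem 4.** Divide $(0,1]$ into the intervals
$$\mathsf a=(0,\alpha/3],\qquad\mathsf b=(\alpha/3,\alpha],\qquad\mathsf c=(\alpha,1].$$
Assign labels to the three p-values with the following probabilities.

| Labels | Probability of each distinct ordering |
|---|---|
| $\mathsf{bbb}$ | $2\alpha/9$ |
| $\mathsf{abc}$ | $\alpha/9$ |
| $\mathsf{aac}$ | $\alpha/18$ |
| $\mathsf{bcc}$ | $2\alpha/9$ |
| $\mathsf{ccc}$ | $1-31\alpha/18$ |

Given the labels, draw the p-values independently and uniformly from their intervals. Each p-value has label $\mathsf a$ with probability $\alpha/3$ and label $\mathsf b$ with probability $2\alpha/3$, so it is uniform.

By exchangeability, it suffices to check Condition (S) for $l=1$ and $D=\{P_2\le s_2\text{ or }P_3\le s_3\}$. The conditional probability of $D$ given $P_1$ depends only on the label of $P_1$. As a function of $(s_2,s_3)$, it is the bilinear interpolation of its values on the grid $\{0,\alpha/3,\alpha,1\}^2$. Up to symmetry, the nontrivial grid values are as follows.

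| $(s_2,s_3)$ | $(\alpha/3,0)$ | $(\alpha,0)$ | $(\alpha/3,\alpha/3)$ | $(\alpha,\alpha/3)$ | $(\alpha,\alpha)$ |
|---|---|---|---|---|---|
| Given $\mathsf a$ | $1/6$ | $1/2$ | $1/3$ | $2/3$ | $1$ |
| Given $\mathsf b$ | $1/6$ | $1/2$ | $1/3$ | $2/3$ | $2/3$ |

Given label $\mathsf c$, each of these five events has probability at most $13\alpha/\{18(1-\alpha)\}<1/6$. Thus $\mathbb P(D\mid P_1=p)$ is nonincreasing in $p$, and Condition (S) holds.

Hochberg's procedure makes a rejection exactly when the labels are $\mathsf{bbb}$ or contain an $\mathsf a$. Its FWER is therefore
$$\frac{2\alpha}9+6\cdot\frac\alpha9+3\cdot\frac\alpha{18}=\frac{19\alpha}{18}.\qquad∎$$
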